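\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the equidistribution of lattice orbits in a moduli space of rank $m$ discrete subgroups in $(m+1)$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

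\begin{document}
\maketitle

\begin{abstract}
Bersudsky and Xing determined the limiting distribution, along Hilbert--Schmidt norm balls, of the orbits of a lattice $\Ga\le\SL(m+1,\R)$ in a family of homogeneous spaces which includes a moduli space of rank $m$ discrete subgroups of $\R^{m+1}$. We give a short proof of their theorem whose only dynamical input is the Howe--Moore theorem. It uses neither unipotent dynamics nor volume estimates for skewed balls, and it applies to every matrix norm.
\end{abstract}

\section{Introduction}

Given a lattice $\Ga\le G$ and a dense orbit $x_0\Ga$ in a homogeneous space $H\backslash G$, one asks how the points $x_0\ga$ are distributed as $\ga$ runs over a large norm ball. Ledrappier \cite{Led99} answered this for the linear action on the plane, and Gorodnik \cite{Gor03} for the boundary of $\SL(n,\R)$. Gorodnik and Weiss \cite{GW07} developed a general method which converts the question into one about $H$-orbits in $G/\Ga$. Bersudsky and Xing \cite{BX23a,BX23b} carried out this method for certain groups $H$ with infinitely many connected components. Their proof combines uniform volume estimates for skewed balls in $H$ with Ratner's measure classification \cite{Rat91} and Shah's results on polynomial trajectories \cite{Sha94,Sha96}. The purpose of this paper is to prove their theorem without these tools.

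We first state the theorem, and then describe the idea of the proof and its sources. Fix $m\ge1$ and put
\[
n:=m+1,\qquad G:=\SL(n,\R),\qquad K:=\SO(n,\R),\qquad S:=\SL(m,\R).
\]
Let $\Ga\le G$ and $\De\le S$ be lattices, and let
\[
H:=\left\{\begin{bmatrix}t^{-1/m}q&0\\ v&t\end{bmatrix}:t>0,\ q\in\De,\ v\in\R^m\right\}.
\]
Write $\|\cdot\|$ for the Hilbert--Schmidt norm, and for $x_0\in H\backslash G$ and large $T$ set
\[
\Ga_T:=\{\ga\in\Ga:\|\ga\|\le T\},\qquad
\mu_{T,x_0}:=\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}\delta_{x_0\ga}.
\]

To describe the limit, let $P$ be the group defined like $H$ but with $S$ in place of $\De$. Then $H\backslash G$ fibers over the sphere $P\backslash G$. The fiber over $P$ is identified with $\De\backslash S$ by $\De\eta\mapsto H\tilde\eta$, where $\tilde\eta:=\diag(\eta,1)$. By the Gram--Schmidt process $G=PK$, so we may write
\begin{equation}\label{eq:x0}
x_0=H\begin{bmatrix}\eta_0&0\\ v_0&1/\det\eta_0\end{bmatrix}\rho_0,
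\qquad |\det\eta_0|=1,\quad \rho_0\in K.
\end{equation}
Equip this fiber with the probability measure whose density is proportional to
\[
\Phi_{x_0}(\eta):=\sum_{q\in\De}\frac1{\|\eta_0^{-1}q\eta\|^{m^2}}.
\]
Transporting it to the other fibers by rotations and averaging over the sphere gives the measure $\tilde\nu_{x_0}$ of \cite{BX23b}:
\begin{equation}\label{eq:nu}
\tilde\nu_{x_0}(\varphi):=
\frac{\int_K\int_{\De\backslash S}\varphi(H\tilde\eta\rho)\,\Phi_{x_0}(\eta)\,d\eta\,d\rho}
{\int_{\De\backslash S}\Phi_{x_0}(\eta)\,d\eta}.
\end{equation}
Here $d\rho$ is the Haar probability measure on $K$, and $d\eta$ denotes a Haar measure on $S$ as well as the induced measure on $\De\backslash S$. That $\Phi_{x_0}$ is finite and integrable will come out of the proof.

\begin{theorem}[{\cite[Theorem 1.2]{BX23b}}]\label{thm:main}
For every lattice $\Ga\le G$ and every $x_0\in H\backslash G$, we have $\mu_{T,x_0}\to\tilde\nu_{x_0}$ in the weak-* topology as $T\to\infty$.
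\end{theorem}

The argument is the same for all norms, so we prove the following more general statement. In the approach of \cite{BX23b}, the volume estimates are an obstacle to this extension, see Remark 2.2 there.

\begin{theorem}\label{thm:norm}
Let $N$ be any norm on the space of real $n\times n$ matrices, let $x_0=Hg_0$, and put
\[
W(\eta,\rho):=\int_{\R^m}N\left(g_0^{-1}\begin{bmatrix}\eta&0\\ v&0\end{bmatrix}\rho\right)^{-mn}dv,
\qquad \eta\in S,\ \rho\in K.
\]
Then $0<\int_K\int_SW\,d\eta\,d\rho<\infty$, and for every bounded continuous $\varphi$ on $H\backslash G$,
\[
\lim_{T\to\infty}\frac{1}{\#\{\ga\in\Ga:N(\ga)\le T\}}\sum_{\substack{\ga\in\Ga\\ N(\ga)\le T}}\varphi(x_0\ga)
=\frac{\int_K\int_S\varphi(H\tilde\eta\rho)\,W(\eta,\rho)\,d\eta\,d\rho}{\int_K\int_SW(\eta,\rho)\,d\eta\,d\rho}.
\]
\end{theorem}

The proof rests on two observations. First, the coset $Hg$ is determined by the first $m$ rows of $g$, and these matter only up to a common positive factor. Thus $x_0\ga$ is a function of the \emph{rescaled} matrix $g_0\ga/T$, and this function is continuous wherever those rows are independent. Second, in the decomposition $G=PK$ the Haar measure of $G$ is Lebesgue measure on the first $m$ columns of $P$, times $d\rho$. Rescaling by $T$ is then a linear change of variables, and the limiting distribution of $g_0\ga/T$ follows from mixing and dominated convergence.

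The closest earlier work to this argument is that of Maucourant \cite{Mau07}. He proved that rescaled lattice elements have a limiting distribution in matrix space, for irreducible lattices in semisimple linear groups, and in his Corollary 1.3 he pushed this limit forward to study orbits in the plane. We take this point of view from him, and the convergence in our Proposition \ref{prop:lattice} is a special case of his Theorem 2. His proof goes through the Cartan decomposition and asymptotics of integrals over polyhedra. We do not use his theorem, since the second observation gives a direct proof of the case we need. The passage from volumes to lattice points by smoothing and mixing is the standard one of \cite{DRS93,EM93}, and is also used in \cite{Mau07}. Our contribution is to notice that Theorem \ref{thm:main} is within reach of this approach, and to choose coordinates in which no estimates remain to be made.

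\subsection{The main example: unimodular $m$-lattices in $(m+1)$-space}

The motivation in \cite{BX23b}, which goes back to Sargent and Shapira \cite{SS19}, is the case $\De=\SL(m,\Z)$. Then $H\backslash G$ is the space $X_{m,m+1}$ of pairs $(\La,w)$, where $\La\subset\R^{m+1}$ is a rank $m$ discrete subgroup of covolume one and $w$ is a unit normal to $\La$. The coset $H\tilde\eta\rho$ corresponds to the $\Z$-span of the first $m$ rows of $\tilde\eta\rho$, with the last row as its normal.

The normal orients $\La$. If $x_0=(\La_0,w_0)$ and we take $\det\eta_0=1$, then the matrices $\eta_0^{-1}q\eta$, $q\in\De$, represent in orthonormal bases the orientation-preserving isomorphisms $L:\La_0\to\La$. Hence
\[
\Phi_{x_0}(\La,w)=\sum_{L}\|L\|^{-m^2},
\]
and Theorem \ref{thm:main} gives \cite[Theorem 1.5]{BX23b}, where the sum over bases of $\La$ is to be read as a sum over compatibly oriented bases.

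It is important for our proof that the limits of the matrices $\ga/T$ almost surely have rank $m$, so that they still determine an $m$-lattice. For lattices in $\SO(m,1)$ these limits have rank one. That setting is treated by Bersudsky and Shah \cite{BS25}, and our argument does not cover it.

\subsection{Paper organization}

Section \ref{sec:volume} finds the limit of the rescaled Haar measure. Section \ref{sec:lattice} transfers this limit to the lattice. Section \ref{sec:proof} pushes it forward to $H\backslash G$ and proves both theorems.

\section*{Notations and conventions}

We write $M$ for the space of real $n\times n$ matrices. All functions are real valued. The measures $dZ$, $dA$, $dv$ are Lebesgue measures on the matrix entries. The Haar measure $dg$ on $G$ is normalized by Lemma \ref{lem:haar}, and $V$ is the volume of $G/\Ga$ for the induced measure $dx$.

\section{The rescaled Haar measure}\label{sec:volume}

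Let $\cZ$ be the open set of $n\times m$ matrices $Z=\left[\begin{smallmatrix}A\\ y\end{smallmatrix}\right]$ whose upper $m\times m$ block $A$ has positive determinant. The map
\[
Z\mapsto p(Z):=\begin{bmatrix}A&0\\ y&1/\det A\end{bmatrix}
\]
identifies $\cZ$ with $P$. Define a measure $\la$ on $M$ by
\begin{equation}\label{eq:lambda}
\la(f):=\int_K\int_{\cZ}f\left(\begin{bmatrix}A&0\\ y&0\end{bmatrix}\rho\right)dZ\,d\rho.
\end{equation}
The argument of $f$ has norm $\|Z\|$, so $\la$ is finite on compact sets. The only volume computation we need is the following.

\begin{proposition}\label{prop:volume}
Let $c$ be a bounded continuous function on $G$ with $c(g)\to c_\infty$ as $\|g\|\to\infty$. Then for every $f\in C_c(M)$,
\[
\lim_{T\to\infty}\frac1{T^{mn}}\int_Gf(g/T)\,c(g)\,dg=c_\infty\,\la(f).
\]
\end{proposition}

It follows from an instance of the classical formula for Haar measure on a product of two subgroups, cf.\ \cite[Theorem 8.32]{Kna02}.

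\begin{lemma}\label{lem:haar}
The formula $\int_Gf(g)\,dg:=\int_K\int_{\cZ}f(p(Z)\rho)\,dZ\,d\rho$ defines a Haar measure on $G$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:volume} assuming Lemma \ref{lem:haar}]
Replacing $Z$ by $TZ$ in Lemma \ref{lem:haar} gives
\[
\frac1{T^{mn}}\int_Gf(g/T)\,c(g)\,dg
=\int_K\int_{\cZ}f\left(\begin{bmatrix}A&0\\ y&T^{-n}/\det A\end{bmatrix}\rho\right)c\big(p(TZ)\rho\big)\,dZ\,d\rho.
\]
The argument of $f$ has norm at least $\|Z\|$. So the integrand is bounded and vanishes outside a bounded set, uniformly in $T$. For fixed $Z$ and $\rho$ we have $T^{-n}/\det A\to0$ and $\|p(TZ)\rho\|\ge T\|Z\|\to\infty$. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:haar}]
For $p_0\in P$ we have $p_0\,p(Z)=p(p_0Z)$, and the linear map $Z\mapsto p_0Z$ has determinant $(\det p_0)^m=1$. Hence the formula defines a nonzero Radon measure on $G$ which is invariant under $P$ on the left and $K$ on the right. A Haar measure of the unimodular group $G$ has the same invariance. This action of $P\times K$ on $G=PK$ is transitive, and an invariant Radon measure on a homogeneous space is unique up to a scalar.
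\end{proof}

\section{Equidistribution of the rescaled lattice}\label{sec:lattice}

Fix $g_0\in G$, and consider the measures on $M$ given by
\[
\la_T(F):=\frac1{T^{mn}}\sum_{\ga\in\Ga}F(g_0\ga/T).
\]

\begin{proposition}\label{prop:lattice}
Let $F$ be a bounded, compactly supported Borel function on $M$ which is continuous at $\la$-almost every point. Then $\la_T(F)\to\la(F)/V$ as $T\to\infty$.
\end{proposition}

We reduce this to a smoothed version. Call $\psi\in C_c(G)$ a \emph{bump function} if $\psi\ge0$ and $\int_G\psi=1$. For $f\in C_c(M)$ put
\[
f_\psi(X):=\int_G\int_G f(aXb^{-1})\,\psi(a)\psi(b)\,da\,db.
\]

\begin{lemma}\label{lem:smooth}
For every $f\in C_c(M)$ and every bump function $\psi$, we have $\la_T(f_\psi)\to\la(f)/V$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lattice} assuming Lemma \ref{lem:smooth}]
First let $f\in C_c(M)$. Fix a compact neighborhood $O$ of the identity in $G$, let $C:=O^{-1}(\supp f)\,O$, and choose $h\in C_c(M)$ with $h\ge0$ and $h=1$ on $OCO^{-1}$. If $\psi$ is a bump function supported in $O$, then $f$ and $f_\psi$ vanish outside $C$, while $h_\psi=1$ on $C$. Given $\e>0$, uniform continuity allows us to choose such a $\psi$ with $|f-f_\psi|\le\e$ on $C$. Then $|f-f_\psi|\le\e h_\psi$ everywhere, and Lemma \ref{lem:smooth}, applied to $f$ and to $h$, gives
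\[
\limsup_{T\to\infty}|\la_T(f)-\la(f)/V|\le\e\,\la(h)/V.
\]
As $h$ does not depend on $\e$, the proposition holds for $f$.

The general case is the usual portmanteau argument. The upper and lower semicontinuous envelopes of $F$ agree $\la$-almost everywhere, and they are respectively decreasing and increasing limits of functions in $C_c(M)$. So there are $f^\pm\in C_c(M)$ with $f^-\le F\le f^+$ and $\la(f^+-f^-)$ arbitrarily small, and we apply the first case to $f^\pm$.
\end{proof}

The lemma uses the following standard theorem.

\begin{theorem}[Howe--Moore \cite{HM79}, see also {\cite[Theorem 2.2.20]{Zim84}}]\label{thm:HM}
For all $\Psi_1,\Psi_2\in L^2(G/\Ga)$,
\[
\int_{G/\Ga}\Psi_1(gx)\Psi_2(x)\,dx\longrightarrow\frac1V\int_{G/\Ga}\Psi_1\int_{G/\Ga}\Psi_2
\qquad\text{as }\|g\|\to\infty.
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
The functions
\[
\Psi_1(g\Ga):=\sum_{\ga\in\Ga}\psi(g\ga^{-1}g_0^{-1}),\qquad
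\Psi_2(g\Ga):=\sum_{\ga\in\Ga}\psi(g\ga)
\]
belong to $C_c(G/\Ga)$, and each has integral $1$. Unfolding $\Psi_2$, we find
\[
c(g):=\int_{G/\Ga}\Psi_1(gx)\Psi_2(x)\,dx=\sum_{\ga\in\Ga}\int_G\psi(gb\ga^{-1}g_0^{-1})\,\psi(b)\,db.
\]
Multiply by $f(g/T)$ and integrate over $g$. For fixed $\ga$ and $b$, substitute $g=ag_0\ga b^{-1}$, which preserves Haar measure. This yields
\[
\la_T(f_\psi)=\frac1{T^{mn}}\int_Gf(g/T)\,c(g)\,dg.
\]
The function $c$ is bounded and continuous, and it tends to $1/V$ at infinity by Theorem \ref{thm:HM}. Now apply Proposition \ref{prop:volume}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:norm}: the limiting measure on $H\backslash G$}\label{sec:proof}

Let $M^\circ\subset M$ be the open set of matrices whose first $m$ rows are linearly independent. For $X\in M^\circ$, let $\widehat X\in G$ be obtained by replacing the last row of $X$ with the unique row which is orthogonal to the others and makes the determinant $1$. The map
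\[
\Theta:M^\circ\to H\backslash G,\qquad \Theta(X):=H\widehat X,
\]
is continuous. If the first $m$ rows of $X$ are $s>0$ times those of some $g\in G$, then the first $m$ rows of $\widehat Xg^{-1}$ are $[\,sI_m\ \ 0\,]$. Hence $\widehat Xg^{-1}\in H$, that is, $\Theta(X)=Hg$. In particular, for $\ga\in\Ga$, $s,T>0$, $\eta\in S$, $v\in\R^m$ and $\rho\in K$,
\begin{equation}\label{eq:theta}
\Theta(g_0\ga/T)=Hg_0\ga,\qquad
\Theta\left(s\begin{bmatrix}\eta&0\\ v&0\end{bmatrix}\rho\right)=H\tilde\eta\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Define
\[
F(X):=\begin{cases}\varphi(\Theta(X))&\text{if }X\in M^\circ\text{ and }N(g_0^{-1}X)\le1,\\ 0&\text{otherwise.}\end{cases}
\]
This function is bounded, Borel and compactly supported. It is continuous at each $X\in M^\circ$ with $N(g_0^{-1}X)\ne1$. By \eqref{eq:lambda}, the measure $\la$ is carried by $M^\circ$. It also gives no mass to the set $\{N(g_0^{-1}X)=1\}$, because for each $\rho$ the corresponding subset of $\cZ$ meets every ray from the origin at most once. So Proposition \ref{prop:lattice} applies, and by the first identity in \eqref{eq:theta},
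\begin{equation}\label{eq:limit}
\frac1{T^{mn}}\sum_{N(\ga)\le T}\varphi(x_0\ga)=\la_T(F)\longrightarrow\frac{\la(F)}V.
\end{equation}

To compute $\la(F)$, write $A=s\eta$ and $y=sv$ with $s>0$ and $\eta\in S$. Since $(\det A)^{-m}dA$ is a Haar measure on $\GL^+(m,\R)\cong\R_{>0}\times S$, we may normalize $d\eta$ so that $dA=s^{m^2-1}ds\,d\eta$. Then $dZ=s^{mn-1}ds\,dv\,d\eta$. By the second identity in \eqref{eq:theta}, the integrand in \eqref{eq:lambda} equals $\varphi(H\tilde\eta\rho)$ when
\[
s\le N\left(g_0^{-1}\begin{bmatrix}\eta&0\\ v&0\end{bmatrix}\rho\right)^{-1},
\]
and vanishes otherwise. Integrating over $s$ and then over $v$ gives
\begin{equation}\label{eq:value}
\la(F)=\frac1{mn}\int_K\int_S\varphi(H\tilde\eta\rho)\,W(\eta,\rho)\,d\eta\,d\rho.
\end{equation}
For $\varphi=1$ the left side is finite, as $\la$ is finite on compact sets, and the right side is positive, as $W>0$. Dividing \eqref{eq:limit} by its case $\varphi=1$ proves the theorem.
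\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N=\|\cdot\|$. Multiplying on the left by an element of $H$, we may assume $v_0=0$ in \eqref{eq:x0}, and so take $g_0=\diag(\eta_0,\pm1)\rho_0$. The Hilbert--Schmidt norm is bi-$K$-invariant, so
\[
W(\eta,\rho)=\int_{\R^m}\frac{dv}{\big(\|\eta_0^{-1}\eta\|^2+\|v\|^2\big)^{mn/2}}
=\frac{C_m}{\|\eta_0^{-1}\eta\|^{m^2}},\qquad
C_m:=\int_{\R^m}\frac{dv}{(1+\|v\|^2)^{mn/2}},
\]
by scaling $v$ and using $mn-m=m^2$. The function $\eta\mapsto\varphi(H\tilde\eta\rho)$ is left $\De$-invariant. Folding the integral over $S$ therefore gives
\[
\int_S\varphi(H\tilde\eta\rho)\,W(\eta,\rho)\,d\eta
=C_m\int_{\De\backslash S}\varphi(H\tilde\eta\rho)\,\Phi_{x_0}(\eta)\,d\eta.
\]
With $\varphi=1$ this shows that $\Phi_{x_0}$ is integrable. It is then finite everywhere, since $\Phi_{x_0}(\eta)\le\|\eta^{-1}\eta'\|^{m^2}\Phi_{x_0}(\eta')$ for all $\eta,\eta'\in S$. For general $\varphi$, it shows that the limit in Theorem \ref{thm:norm} is the quotient \eqref{eq:nu}.
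\end{proof}

\end{document}
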